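\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf On the Nonplanar Conformal Anomaly of Noncommutative QED\\ with Adjoint Matter Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-loop conformal anomaly of $U(1)$ gauge theory with $N_f$ adjoint Dirac fermions is calculated on four-dimensional Moyal space, with all nonplanar contributions retained. We first treat an arbitrary smooth, square-integrable potential of any topological charge $k$. Besides the known term proportional to the $\beta$-function, the anomaly contains $4N_f-2$ times the mean square of an open Wilson line. We then evaluate this term in closed form on every classical solution in this class, and find that it vanishes only when the field strength does. For all ADHM instantons it equals $(4N_f-2)k^2$, whatever the moduli and the invertible matrix $\theta$. The usual relation between anomaly and $\beta$-function therefore fails on these backgrounds, and the corresponding divergence is not removed by renormalizing the coupling.
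\end{abstract}

\section{Introduction}

Noncommutative gauge theories are built from the product
\[
f\star g=f\,\exp\Big(\tfrac i2\theta^{\mu\nu}\overleftarrow\partial_\mu\overrightarrow\partial_\nu\Big)\,g .
\]
A field in the adjoint representation is multiplied by the gauge field from both sides. Its loops then have planar and nonplanar parts, and the latter are singular at small external momentum \cite{mrs,hayakawa,mst}.

For noncommutative QED with $N_f$ adjoint Dirac fermions, Sadooghi and Mohammadi \cite{sm} obtained the one-loop $\beta$-function and the integrated conformal anomaly,
\begin{equation}\label{old}
\beta(g)=-\frac{g^3}{16\pi^2}\Big(\frac{22}{3}-\frac{8N_f}{3}\Big),\qquad
\cA_{\rm planar}=\frac{\beta(g)}{2g^3}\int d^4x\,F_{\mu\nu}\star F_{\mu\nu}.
\end{equation}
They used Fujikawa's method \cite{fujikawa}, as Nakajima had done for fundamental matter \cite{nakajima}, and kept only planar terms. Vassilevich later showed that, for invertible $\theta$ and fields decreasing faster than any power, the nonplanar part of the heat trace vanishes at short times \cite{vass}; see also \cite{strel}. For such fields (\ref{old}) is the whole anomaly. Degenerate $\theta$ behaves differently \cite{ggr} and is not considered here.

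Rapid decrease excludes instantons, which are mentioned in \cite{vass} as a further problem. Two earlier observations suggest that they are different. Van Raamsdonk \cite{vr} and Armoni and Lopez \cite{al} wrote the leading infrared singularity as a product of two open Wilson lines. Bichl \cite{bichl} estimated the low-order nonplanar graphs in an instanton background and concluded that the dilute instanton gas of the pure gauge theory is infrared divergent. The role of Wilson lines and the existence of a difficulty are thus known. To our knowledge, the complete anomaly in a topological sector and its value on classical solutions have not been determined.

We determine both. Let $\theta_1,\theta_2>0$ be the skew eigenvalues of $\theta$, and let $t$ be Fujikawa's regulator. For every smooth, square-integrable potential of charge $k$, in the sense of Sect.~2, we show that as $t\to0$
\begin{equation}\label{main}
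\cA(t)=-(2N_f-1)\frac{k\,\theta_1\theta_2}{t^2}
+\frac{\beta(g)}{2g^3}\int d^4x\,F_{\mu\nu}\star F_{\mu\nu}
+(4N_f-2)\,\cN(t)+o(1).
\end{equation}
Here $\cN(t)\ge0$ is the explicit Gaussian average (\ref{N}). All orders in the background are included, and the background need not be weak. On a classical solution, $\cN(t)$ converges to a quadratic expression in $\int F_{\mu\rho}\star F_{\nu\rho}$, which is positive unless $F=0$. On an instanton the limit is $k^2$, so that the finite part of the anomaly is
\begin{equation}\label{inst}
\cA_{\rm inst}=-\Big(\frac{11}{3}-\frac{4N_f}{3}\Big)|k|+(4N_f-2)\,k^2 .
\end{equation}

In Sect.~2 the backgrounds are defined and the ADHM instantons are shown to be among them. The heat trace is calculated in Sect.~3. In Sect.~4 we obtain the anomaly, give a necessary and sufficient condition for its nonplanar part to vanish, and evaluate it on classical solutions. Sect.~5 contains our conclusions.

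\section{Noncommutative QED in a Topological Sector}

We work in Euclidean space, with the action
\begin{equation}
S=\int d^4x\Big[\frac1{4g^2}F_{\mu\nu}\star F_{\mu\nu}+\sum_{j=1}^{N_f}\bar\psi_j\star\gamma^\mu D_\mu\psi_j\Big],
\qquad D_\mu=\partial_\mu-i[A_\mu,\cdot\,]_\star .
\end{equation}
The axes and the orientation are chosen so that the independent nonzero entries of $\theta$ are $\theta^{12}=\theta_1$ and $\theta^{34}=\theta_2$. We put $\omega=\theta^{-1}$ and $v=4\pi^2\theta_1\theta_2$.

Functions are identified with operators on the Fock space $\cH$ by Weyl ordering. Then $\int d^4x=v\,\Tr$, and square-integrable functions are the Hilbert--Schmidt operators. The operators $P_\mu=-\omega_{\mu\nu}x^\nu$ satisfy $\partial_\mu=i[P_\mu,\cdot\,]$ and $[P_\mu,P_\nu]=-i\omega_{\mu\nu}$. In terms of $X_\mu=P_\mu-A_\mu$,
\begin{equation}\label{F}
D_\mu=i[X_\mu,\cdot\,],\qquad F_{\mu\nu}=\omega_{\mu\nu}-i[X_\mu,X_\nu].
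\end{equation}
These formulae make sense for Hermitian operators $X_\mu$ on any Hilbert space. Fourier transforms are written as
\begin{equation}\label{FT}
\hat f(y)=\Tr\big(f\,e^{iy\cdot P}\big)=\frac1v\int d^4x\,f(x)\,e^{iq\cdot x},\qquad q_\mu=\omega_{\mu\nu}y^\nu .
\end{equation}
Note that $q\cdot y=0$ and $\widehat{\partial_\mu f}=-iq_\mu\hat f$, and that $\hat f\in L^2$ whenever $f\in L^2$. For matrix-valued $f$ a matrix trace is included.

\bigskip\noindent{\it i) Admissible Backgrounds}\medskip

\noindent Topological charge is introduced by removing or adding finitely many states \cite{ns,furuuchi,agms}. Let $0_m$ denote four zero operators on $\C^m$. On $\cH\oplus\C^m$ put $\tilde P=P\oplus0_m$ and $\partial_\mu=i[\tilde P_\mu,\cdot\,]$. Let $\cW$ be the algebra of operators on this space whose $\cH\cH$ block is square integrable together with all its derivatives, and whose off-diagonal blocks consist of Schwartz vectors.

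We call a background $X_\mu$ on a Hilbert space $\cK$ {\it admissible of charge $k$} if there is a unitary identification $\cK\oplus\C^{m'}=\cH\oplus\C^m$ under which
\begin{equation}\label{adm}
\tilde X\equiv X\oplus0_{m'}=\tilde P-A,\qquad A_\mu=A_\mu^\dagger\in\cW,\qquad k=m'-m .
\end{equation}
This is the noncommutative version of the singular gauge. The $\cH\cH$ block of $A_\mu$ is denoted by $a_\mu(x)$. For $m=m'=0$ we recover the ordinary potentials with all derivatives in $L^2$.

Let $Q$ be the projector on $\C^m$. The curvature (\ref{F}) of $\tilde X$ can be written in two ways,
\begin{equation}\label{cF}
\cF_{\mu\nu}=F_{\mu\nu}\oplus\omega_{\mu\nu}1_{m'}
=\omega_{\mu\nu}Q+\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu].
\end{equation}
It belongs to $\cW$, so the action is finite. By the Bianchi identity, $\epsilon^{\mu\nu\rho\sigma}\Tr\cF_{\mu\nu}\cF_{\rho\sigma}$ does not change when $A$ is scaled to zero. Comparing the two ends gives
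\begin{equation}\label{charge}
k=-\frac1{32\pi^2}\int d^4x\,\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}\star F_{\rho\sigma},
\end{equation}
where $\int d^4x$ means $v\,\mathrm{Tr}_{\cK}$. Thus $k$ is the instanton number.

\bigskip\noindent{\it ii) The ADHM Instantons Are Admissible}\medskip

\noindent The ADHM construction \cite{ns,furuuchi,ckt} supplies an operator
\[
\cD=\begin{pmatrix}x^\mu\sigma_\mu\otimes1_n+C\\ I\end{pmatrix}:\ \cH^{2n}\longrightarrow\cH^{2n}\oplus\cH .
\]
Here $\sigma_\mu$ are the unit quaternions, $C$ and $I$ are constant matrices, and $\cD^\dagger\cD$ is invertible and commutes with the $\sigma_\mu$. If $\Pi=1-\cD(\cD^\dagger\cD)^{-1}\cD^\dagger$, then $X=\Pi P\Pi$ on $\cK=\mathrm{ran}\,\Pi$ has self-dual or anti-self-dual curvature.

Let $\Gamma^r$ be the class of symbols with $|\partial^\alpha f|\le C_\alpha(1+|x|)^{r-|\alpha|}$. We use three standard facts \cite{shubin}: $\Gamma^r\star\Gamma^s\subset\Gamma^{r+s}$; an invertible elliptic element of $\Gamma^r$ has its inverse in $\Gamma^{-r}$; and operators of negative order are compact.

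Let $\iota$ be the inclusion of the last summand $\cH$. Since $\cD^\dagger\cD=x^2$ up to lower order,
\[
\Pi-\iota\iota^\dagger\in\Gamma^{-1},\qquad \iota^\dagger\Pi\iota=1-\eta,\qquad \eta=I(\cD^\dagger\cD)^{-1}I^\dagger\in\Gamma^{-2}.
\]
Define the partial isometry $\Psi=\Pi\iota\,(1-\eta)^{-1/2}$, where the inverse root is set to zero on the finite-dimensional kernel of $1-\eta$. Writing the root as a contour integral of the resolvent shows that it lies in $1+\Gamma^{-2}$. The upper block of $\Psi$ is then in $\Gamma^{-1}$ and the lower block is in $1+\Gamma^{-2}$. Hence $\Psi^\dagger\partial_\mu\Psi\in\Gamma^{-3}$.

The projectors $1-\Psi^\dagger\Psi$ and $\Pi-\Psi\Psi^\dagger$ have negative order. They therefore have finite ranks $m'$ and $m$, and, being equal to their own powers, they have Schwartz symbols. The map
\[
(\varphi,\chi)\mapsto\big(\Psi^\dagger\varphi+\chi,\ (\Pi-\Psi\Psi^\dagger)\varphi\big)
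\]
identifies $\cK\oplus\C^{m'}$ with $\cH\oplus\C^m$. It gives (\ref{adm}) with $A=i\Psi^\dagger\partial\Psi$ up to finite-rank Schwartz terms. Symbols in $\Gamma^{-3}$ are square integrable with all their derivatives, so the instanton is admissible.

\section{Calculation of the Heat Trace}

\subsection{The Background Field Operators and the Regulated Trace}

In the background Feynman gauge, the ghost operator, the squared Dirac operator and the gauge field operator all have the form
\begin{equation}
\Delta=-D_\mu D_\mu+\Sigma^{\mu\nu}[F_{\mu\nu},\cdot\,].
\end{equation}
The spin term is absent for ghosts. It is $\frac i4[\gamma^\mu,\gamma^\nu][F_{\mu\nu},\cdot\,]$ for fermions, and $\varphi_\mu\mapsto2i[F_{\mu\nu},\varphi_\nu]$ for the gauge field. The $\Sigma^{\mu\nu}$ are traceless $d\times d$ matrices with $\tr(\Sigma\cdot F)^2=c\,F_{\mu\nu}F_{\mu\nu}$, where
\begin{equation}\label{dc}
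(d,c)_{\rm ghost}=(1,0),\qquad (d,c)_{\rm Dirac}=(4,2),\qquad (d,c)_{\rm gauge}=(4,4).
\end{equation}

It is useful to allow different backgrounds $Y$ and $Z$ on the two sides. We also give each background an independent spin field $G_{\mu\nu}$, equal to $F_{\mu\nu}$ for $X$ and to zero for $P$ and $0_m$. With $L$ and $R$ denoting left and right multiplication, put
\begin{equation}\label{h}
h(Y,Z)=\frac1d\,\mathrm{tr}_{\rm spin}\exp\Big\{-t\big[(L(Y)-R(Z))^2+\Sigma\cdot(L(G_Y)-R(G_Z))\big]\Big\}.
\end{equation}
This acts on Hilbert--Schmidt maps from the space of $Z$ to that of $Y$. It is extended by zero when these are subspaces of a larger space. The heat trace relative to the vacuum is
\begin{equation}\label{T}
T(t)=d\;\Tr\big[h(X,X)-h(P,P)-\tau_a\big],
\end{equation}
where $\tau_a$ is the tadpole, that is, the term linear in $a$ of the scalar heat operator on $L^2(\R^4)$. We shall see that the bracket is of trace class. The Jacobian of a global scale transformation gives the regulated anomaly \cite{fujikawa,sm}
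\begin{equation}\label{A}
\cA(t)=N_f\,T_{\rm Dirac}(t)-T_{\rm gauge}(t)+2\,T_{\rm ghost}(t).
\end{equation}

The result will involve the functions
\begin{equation}\label{w}
u_a(y)=-i\,y^\mu\hat a_\mu(y),\qquad w(y)=u_a(y)-k,
\end{equation}
and the Gaussian average
\begin{equation}\label{N}
\cN(t)=\big\langle|w|^2\big\rangle_t,\qquad
\langle f\rangle_t=\int d^4y\,\varrho_t(y)f(y),\qquad \varrho_t(y)=\frac{e^{-y^2/4t}}{(4\pi t)^2}.
\end{equation}
Up to $O(|y|)$, the function $w$ is the open Wilson line $\Tr e^{iy\cdot X}-\Tr e^{iy\cdot P}$ of \cite{iikk}.

The subtraction of $\tau_a$ does not affect the finite part of the anomaly. A Gaussian integration in the plane wave basis gives
\[
\int d^4x\,e^{iq\cdot x}\,\tau_a(x,x)=\frac{v}{(4\pi t)^2}\,u_a(y)\,e^{-y^2/16t}\int_0^1dz\,e^{-tz(1-z)q^2}.
\]
For integrable $a$ this vanishes at $q=0$. In general, insert a smooth volume cutoff $\chi(x/r)$. By the Cauchy--Schwarz inequality, replacing the last two factors by $1$ makes an error $O(1/r)$ at fixed $t$. What remains is a multiple of $t^{-2}$, which only shifts the quartic divergence.

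\subsection{Reduction to the Trivial Sector}

The operator $h(Y,Z)$ is additive under orthogonal direct sums in each argument. We extend it additively to formal differences of backgrounds.

Identify $\C^m$ with the span of $m$ oscillator states in a second copy of $\cH$. Let $P^\perp$ be the compression of $P$ to their orthogonal complement, with $G=0$. On $\cH\oplus\cH$ we then have
\begin{equation}\label{aux}
X\oplus0_{m'}\oplus P^\perp=P-A^{(1)},\qquad P\oplus0_m\oplus P^\perp=P-A^{(0)} .
\end{equation}
Both $A^{(i)}$ are ordinary $U(2)$ potentials with all derivatives in $L^2$, and $A^{(1)}-A^{(0)}=A\oplus0$. For such a potential $B$, together with its spin field, let $[B]$ denote the formal difference of the backgrounds $P-B$ and $P$. Then
\begin{equation}\label{split}
\begin{gathered}
h(X,X)-h(P,P)=h(\delta,P)+h(P,\delta)+h(\delta,\delta),\\
\delta=[A^{(1)}]-[A^{(0)}]-0_{m'}+0_m .
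\end{gathered}
\end{equation}
The first two terms are planar and the last is nonplanar.

For $Y=P-B$ and $Z=P-B'$, the operator in the exponent of (\ref{h}) is $\Delta_0+V$, with $\Delta_0=-\partial^2$ and
\begin{align}\label{V}
V={}&2i\big[L(B_\mu)-R(B'_\mu)\big]\partial_\mu-2L(B_\mu)R(B'_\mu)\nonumber\\
&+L(i\partial\cdot B+B^2+\Sigma\cdot G)+R(-i\partial\cdot B'+B'^2-\Sigma\cdot G').
\end{align}
We take $t\le1$ and use the norm convergent Dyson series
\[
e^{-t(\Delta_0+V)}=\sum_{n\ge0}(-1)^n\int_{s_0+\dots+s_n=t}e^{-s_0\Delta_0}Ve^{-s_1\Delta_0}\cdots Ve^{-s_n\Delta_0}.
\]
A {\it word} is a choice of one monomial of (\ref{V}) at each vertex. Let $e_j=1$ if the $j$th vertex contains the operator $\partial_\mu$, and $e_j=0$ otherwise. Then $\|\partial^{e_j}e^{-s_j\Delta_0}\|\le s_j^{-e_j/2}$. A vertex with $e_j=1$ contains one field, and any other vertex contains at most two. A word with $f$ fields therefore satisfies
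\begin{equation}\label{time}
\int_{s_0+\dots+s_n=t}\ \prod_{j=1}^ns_j^{-e_j/2}\ \le\ \frac{C^n\,t^{f/2}}{\Gamma(1+n/2)} .
\end{equation}

The words with $f\ge2$ have a sum of trace class. Indeed, in momentum space the kernel of left or right multiplication by a field has the same modulus as that of ordinary multiplication. Such a factor is thus bounded on each Sobolev space $H^\sigma(\R^4)$, and it is Hilbert--Schmidt from $H^{\sigma+3}$ to $H^\sigma$. One of the times is at least $t/(n+1)$, and its heat operator gains six derivatives at a cost $O((n/t)^3)$. Two Hilbert--Schmidt factors and (\ref{time}) then give convergence in trace norm.

It remains to consider the words with one field, which occur in $h(\delta,P)+h(P,\delta)$. Those containing $G$ have zero spin trace. The others add up to $\tau_a$ plus the linear terms of the finite-rank blocks of $A$. A finite-rank Schwartz operator is a product of two such operators, so these last terms are of trace class. Their traces vanish, since they contain either a total derivative or an odd momentum integral.

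\subsubsection*{The Planar Contribution}

In $h([B],P)$ only left multiplications occur. With the linear terms omitted,
\begin{equation}\label{planar}
\Tr h([B],P)=\frac1{16\pi^2}\int d^4x\ \tr\Big[-\frac1{12}F_{\mu\nu}[B]\star F_{\mu\nu}[B]+\frac{c}{2d}\,G_{\mu\nu}\star G_{\mu\nu}\Big]+O(\sqrt t).
\end{equation}
This is the known Moyal heat kernel coefficient \cite{gi,vass}. We check that it holds without rapid decrease.

In momentum space, the trace of a word is the commutative expression multiplied by a Moyal phase that does not depend on the loop momentum. The Fourier transforms of our fields, multiplied by any polynomial, lie in $L^1\cap L^2$. For $f\ge2$ the integrals over their momenta thus converge absolutely, by Young's inequality. The loop integral, estimated with the longest time, costs $O((n/t)^2)$. By (\ref{time}), the words with $f\ge5$ then sum to $O(\sqrt t)$.

Finitely many words remain. In each, the loop and time integrals give a power of $t$ times a smooth function of $\sqrt t\,p_1,\dots,\sqrt t\,p_f$ with polynomially bounded derivatives. Taylor's formula yields the commutative Seeley--DeWitt terms for matrix-valued fields \cite{manual}, with $\star$-products and a remainder $O(\sqrt t)$. Their reduction to (\ref{planar}) uses only cyclicity and integration by parts, both valid for products of at least two of our fields.

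For the finite-dimensional summands we need Mehler's formula,
\begin{equation}\label{mehler}
e^{-tP^2}=\int d^4y\,\mu_t(y)\,e^{iy\cdot P},\qquad
\mu_t(y)=\prod_{j=1}^2\frac{\exp\big[-y_{(j)}^2/(4\theta_j\tanh(t/\theta_j))\big]}{4\pi\theta_j\sinh(t/\theta_j)},
\end{equation}
where $y_{(j)}$ is the component of $y$ in the $j$th plane. It gives
\begin{equation}\label{zeta}
\Tr h(0_1,P)=\frac1{4\sinh(t/\theta_1)\sinh(t/\theta_2)}
=\frac v{16\pi^2}\Big(\frac1{t^2}-\frac{\omega_{\mu\nu}\omega_{\mu\nu}}{12}\Big)+O(t^2).
\end{equation}
By (\ref{aux}),
\[
\Tr F[A^{(1)}]^2-\Tr F[A^{(0)}]^2=\Tr F^2+k\,\omega_{\mu\nu}\omega_{\mu\nu}.
\]
In $\Tr h(\delta,P)$, the last term cancels against the constant in $-k$ times (\ref{zeta}). Right multiplications give the same result, so that
\begin{equation}\label{planartotal}
\Tr\big[h(\delta,P)+h(P,\delta)-\tau_a\big]
=-\frac{k\,\theta_1\theta_2}{2t^2}+\frac{6c-d}{96\pi^2d}\int d^4x\,F_{\mu\nu}\star F_{\mu\nu}+o(1).
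\end{equation}

\subsubsection*{The Nonplanar Contribution}

For rapidly decreasing fields one expands their Fourier transforms about the origin \cite{vass}. Ours may be unbounded there, and we use the following estimate in its place. For $\hat f\in L^2$ and any fixed $r\ge0$,
\begin{equation}\label{small}
t^2\big\langle(1+y^2/t)^r\,|\hat f|^2\big\rangle_t\longrightarrow0\qquad(t\to0).
\end{equation}
This follows by dominated convergence, because $t^2\varrho_t(y)(1+y^2/t)^r$ is uniformly bounded and tends to zero for $y\ne0$.

We now prove that
\begin{align}
\Tr h([B],[B'])&=\big\langle u_B\,\overline{u_{B'}}\big\rangle_t+o(1),\label{np1}\\
\Tr h([B],0_1)&=\langle u_B\rangle_t+o(1).\label{np2}
\end{align}

The operator in (\ref{np1}) is the sum of all words with at least one left field and at least one right field. Put $U_j=e^{iy_j\cdot P}$. Conjugation by $U_j$ is translation by $y_j$, so
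\[
\partial^{e_j}e^{-s_j\Delta_0}=\int d^4y_j\,\varrho_{s_j}(y_j)\Big(\frac{y_j}{2s_j}\Big)^{e_j}L(U_j)R(U_j^\dagger).
\]
Use cyclicity to absorb $s_0$ into $s_n$. Since $\Tr L(l)R(r)=\Tr l\ \Tr r$, we get
\begin{multline}\label{word}
\Tr\prod_{j=1}^n\Big[L(l_j)R(r_j^\dagger)\,\partial^{e_j}e^{-s_j\Delta_0}\Big]\\
=\mathrm E\Big[\prod_j\Big(\frac{y_j}{2s_j}\Big)^{e_j}\,\Tr(l_1U_1\cdots l_nU_n)\ \overline{\Tr(r_1U_1\cdots r_nU_n)}\Big].
\end{multline}
Here $l_j$ or $r_j$ is $1$ when the vertex has no field on that side, and E averages over independent $y_j$ with densities $\varrho_{s_j}$. The sum $y=\sum_jy_j$ has density $\varrho_t$.

A trace on the right of (\ref{word}) that contains two or more fields is bounded by the product of their Hilbert--Schmidt norms. A trace that contains a single field $l$ equals $\hat l(y)$ up to a phase, and its root mean square is $o(1/t)$ by (\ref{small}). Equation (\ref{word}) is immediate for Schwartz fields, and extends to ours by density and the bounds just given.

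By (\ref{time}), the words with at least two fields on each side sum to $O(t^2)$. By (\ref{time}) and the Cauchy--Schwarz inequality, those with one field on one side and at least two on the other sum to $O(t^{3/2}\cdot t^{-1})$. Only the words with exactly one field on each side can survive.

If such a word has two vertices, write
\[
y_1=\frac{s_1}{t}\,y+z,\qquad y_2=\frac{s_2}{t}\,y-z .
\]
Then $z$ is Gaussian, independent of $y$, with variance $2s_1s_2/t$ per component. There are four cases.

\begin{enumerate}
\item If $e_1=e_2=0$, the word carries a factor $t^2$ and is $o(1)$ by (\ref{small}).

\item If $e_1+e_2=1$, the vertex with $e_j=0$ contains either a spin field or a divergence. In the first case the spin trace vanishes. In the second, $\widehat{\partial\cdot B}=-iq\cdot\hat B$ supplies a factor $|y|$ in addition to the $t^{3/2}$ from the time integral, and (\ref{small}) applies again.

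\item If $e_1=e_2=1$, the product of traces is $\hat B_\mu(y)\overline{\hat B'_\nu(y)}\,e^{\pm iy_1\omega y_2}$. The time integral is of order $t$, and the phase is $1+O(|y_1||y_2|)$. By (\ref{small}) the phase may be dropped. At fixed $y$,
\[
\mathrm E\Big[\frac{y_1^\mu}{2s_1}\frac{y_2^\nu}{2s_2}\,\Big|\,y\Big]=\frac{y^\mu y^\nu}{4t^2}-\frac{\delta^{\mu\nu}}{2t}.
\]
The vertices give $(2i)(-2i)=4$, and each of the two orderings has time integral $t^2/2$. The contribution is
\[
\big\langle(y^\mu y^\nu-2t\,\delta^{\mu\nu})\,\hat B_\mu\overline{\hat B'_\nu}\big\rangle_t+o(1).
\]

\item The single vertex $-2L(B_\mu)R(B'_\mu)$ contributes $2t\,\langle\hat B_\mu\overline{\hat B'_\mu}\rangle_t$.
\end{enumerate}
The terms with $\delta^{\mu\nu}$ cancel, and (\ref{np1}) follows.

For (\ref{np2}), expand $\exp\{-t[(P-B)^2+\Sigma\cdot G]\}$ about $e^{-tP^2}$. We have $\|P_\mu e^{-sP^2}\|\le s^{-1/2}$, and the fields are now themselves Hilbert--Schmidt operators. The words with two or more fields are therefore $O(t)$ in trace norm. By (\ref{mehler}) and the identity $\{P_\mu,e^{iy\cdot P}\}=-2i\,\partial e^{iy\cdot P}/\partial y^\mu$, the linear term is
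\[
t\,\Tr\big(B_\mu\{P_\mu,e^{-tP^2}\}\big)=2it\int d^4y\,\frac{\partial\mu_t}{\partial y^\mu}\,\hat B_\mu(y).
\]
The mass and the variances of the Gaussian $\mu_t$ agree with those of $\varrho_t$ up to relative errors $O(t^2)$. Hence $\|t\,\partial(\mu_t-\varrho_t)\|_{L^2}=O(t^{3/2})$, and replacing $\mu_t$ by $\varrho_t$ gives (\ref{np2}). The average $\langle u_B\rangle_t$ is real, because $u_B(-y)=\overline{u_B(y)}$. The same formula therefore holds for $h(0_1,[B])$.

Finally, $\Tr h(0_1,0_1)=1$. With $u=u_{A^{(1)}}-u_{A^{(0)}}$, we obtain
\[
\Tr h(\delta,\delta)=\langle|u|^2\rangle_t-2k\langle u\rangle_t+k^2+o(1)=\big\langle|u-k|^2\big\rangle_t+o(1).
\]
The finite-rank blocks of $A$ have bounded Fourier transforms, so $u=u_a+O(|y|)$. By (\ref{small}), such a correction changes the average by $o(1)$. Adding (\ref{planartotal}), we arrive at
\begin{equation}\label{Tresult}
T(t)=-\frac{d\,k\,\theta_1\theta_2}{2t^2}+\frac{6c-d}{96\pi^2}\int d^4x\,F_{\mu\nu}\star F_{\mu\nu}+d\,\cN(t)+o(1).
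\end{equation}
A gauge transformation in $1+\cW$ changes $A$ by a gradient plus a trace class operator. Since $q\cdot y=0$, it changes $w$ only by $O(|y|)$, and leaves (\ref{Tresult}) unchanged.

\section{The Conformal Anomaly and the One-Loop $\beta$-Function}

\subsection{The Anomaly in an Arbitrary Background}

Insert (\ref{dc}) and (\ref{Tresult}) in (\ref{A}). The matter, gauge and ghost fields contribute to the coefficient of $\int F\star F$ the amounts
\[
\frac{N_f}{12\pi^2},\qquad-\frac5{24\pi^2},\qquad-\frac1{48\pi^2}.
\]
These agree with \cite{sm}, and their sum is $\beta(g)/2g^3$. The terms proportional to $d$ are multiplied by $4N_f-4+2$. This proves (\ref{main}).

We can now say exactly when the nonplanar term may be dropped:
\begin{equation}\label{crit}
\lim_{t\to0}\cN(t)=0\quad\Longleftrightarrow\quad\lim_{r\to0}\frac1{r^4}\int_{|y|<r}d^4y\,\big|k+iy\cdot\hat a(y)\big|^2=0 .
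\end{equation}
For the forward implication, restrict (\ref{N}) to $|y|<\sqrt t$. For the converse, write the Gaussian as a superposition of averages over balls and use dominated convergence. These averages are bounded at large radii because $\hat a\in L^2$.

The critical fall-off of the potential is $|x|^{-3}$. Suppose first that $a=O(|x|^{-s})$ with $s>3$. The Hausdorff--Young inequality gives $\hat a\in L^p$ for some $p>4$. H\"older's inequality then gives $\langle|u_a|^2\rangle_t=O(t^{1-4/p})$, so that $\cN(t)\to k^2$. For $k=0$, this extends the validity of (\ref{old}) from rapidly decreasing fields to every $s>3$.

For $2<s\le3$, take $k=0$ and
\[
a_\mu=\omega_{\mu\nu}x^\nu(1+x^2)^{-(s+1)/2}.
\]
This field is admissible, and $u_a$ is a nonzero multiple of $|q|^{(s-1)/2}K_{(5-s)/2}(|q|)$. The latter behaves as $|q|^{s-3}$ at the origin, so $\cN(t)\sim Ct^{s-3}$ with $C>0$. The nonplanar anomaly is finite and nonzero for $s=3$. It diverges for $s<3$, although the action is finite.

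\subsection{The Anomaly of a Classical Solution}

Now let $X$ be admissible and satisfy the field equation $[X_\mu,F_{\mu\nu}]=0$. We show that this equation determines $w$ near $y=0$.

By (\ref{cF}), $\tilde X$ satisfies the same equation, that is,
\begin{equation}\label{eom}
\partial_\mu\cF_{\mu\nu}=i[A_\mu,\cF_{\mu\nu}].
\end{equation}
The right side is of trace class, and the left side has no $\C^m\C^m$ block. Multiply by $U=e^{iy\cdot\tilde P}$ and take the trace. With a hat denoting the transform of the $\cH\cH$ block, we find for almost every $y$
\begin{align}\label{e1}
q_\mu\hat\cF_{\mu\nu}(y)&=-\Tr\big[(UA_\mu U^\dagger-A_\mu)\,U\cF_{\mu\nu}\big]\nonumber\\
&=-y^\rho\,\Tr(\partial_\rho A_\mu\,\cF_{\mu\nu})+o(|y|).
\end{align}
The second line is a Taylor expansion in the Hilbert--Schmidt norm.

Equation (\ref{cF}) can be rearranged as
\[
\partial_\rho A_\mu=\cF_{\rho\mu}-\omega_{\rho\mu}Q+i[\tilde X_\mu,A_\rho].
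\]
The last term does not contribute to (\ref{e1}), by integration by parts and (\ref{eom}). Since $y^\rho\omega_{\rho\mu}=-q_\mu$, it follows that
\begin{equation}\label{e2}
q_\mu\big[\hat\cF_{\mu\nu}+\Tr(Q\cF_{\mu\nu})\big]=y^\rho\,\Tr(\cF_{\rho\mu}\cF_{\nu\mu})+o(|y|).
\end{equation}

On the left we use the second form of $\cF$ in (\ref{cF}). The commutator enters the bracket only through $\Tr([A_\mu,A_\nu]U)$, which tends to $\Tr[A_\mu,A_\nu]=0$. The bracket therefore equals
\[
-i(q_\mu\hat a_\nu-q_\nu\hat a_\mu)+m\,\omega_{\mu\nu}+o(1).
\]
On the right we use the first form of $\cF$, and introduce the symmetric nonnegative matrix
\begin{equation}
M_{\mu\nu}=\frac1{4\pi^2}\int d^4x\,F_{\mu\rho}\star F_{\nu\rho}.
\end{equation}
The right side of (\ref{e2}) is then $(My)_\nu/\theta_1\theta_2+m'q_\mu\omega_{\mu\nu}+o(|y|)$. Hence
\begin{equation}\label{e3}
-i\big(q^2\hat a_\nu-q_\nu\,q\cdot\hat a\big)-k\,q_\mu\omega_{\mu\nu}=\frac{(My)_\nu}{\theta_1\theta_2}+o(|y|).
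\end{equation}
Contracting with $y^\nu$ gives
\begin{equation}\label{wshell}
w(y)=\frac{y\cdot My}{\theta_1\theta_2\,|\omega y|^2}+o(1)\qquad(y\to0).
\end{equation}

Contracting (\ref{e3}) with $q_\nu$ gives $q\cdot M\theta q=0$ for all $q$. Thus $M\theta$ is antisymmetric, which means that $M$ commutes with $\theta$. After a rotation that preserves $\theta$,
\[
M=\mathrm{diag}(\kappa_1,\kappa_1,\kappa_2,\kappa_2),\qquad\kappa_j\ge0,\qquad
\kappa_1+\kappa_2=\frac1{8\pi^2}\int d^4x\,F_{\mu\nu}\star F_{\mu\nu}.
\]

The region outside any fixed ball contributes exponentially little to (\ref{N}). So $\cN(t)$ tends to the angular average of the square of the leading term of (\ref{wshell}). On the unit three-sphere, $z=y_{(1)}^2$ is uniformly distributed in $[0,1]$. Therefore
\begin{equation}\label{nu}
\nu\equiv\lim_{t\to0}\cN(t)=\int_0^1dz\,\left[\frac{z\kappa_1+(1-z)\kappa_2}{z\,\theta_2/\theta_1+(1-z)\,\theta_1/\theta_2}\right]^2 .
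\end{equation}
The finite part of the anomaly of any admissible solution is thus
\begin{equation}\label{shell}
\cA=\frac{\beta(g)}{2g^3}\int d^4x\,F_{\mu\nu}\star F_{\mu\nu}+(4N_f-2)\,\nu .
\end{equation}
It depends only on $F$, and not on the identification chosen in (\ref{adm}). Moreover, $\nu>0$ unless $F=0$. For any integer $N_f$, the anomaly therefore differs from its planar value on every admissible solution with nonzero field strength.

\subsection{Instantons and the Renormalization of the Coupling}

A self-dual or anti-self-dual field solves the field equation. By (\ref{charge}) it has $\int F_{\mu\nu}\star F_{\mu\nu}=16\pi^2|k|$, and duality makes $M$ proportional to the unit matrix. Hence $\kappa_1=\kappa_2=|k|$. Now
\[
\int_0^1\frac{dz}{\big[z\,\theta_2/\theta_1+(1-z)\,\theta_1/\theta_2\big]^2}=1
\]
for all $\theta_1,\theta_2>0$. We conclude that $\nu=k^2$, which proves (\ref{inst}). The Wilson line (\ref{wshell}) depends on the direction of $y$ and on $\theta_1/\theta_2$, but its mean square does not.

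Two solvable examples provide checks.

\bigskip\noindent{\it i) The Localized Solitons}\medskip

\noindent The solution $X=P\oplus0_m$ of \cite{agms} has $F=\omega Q$ and $k=-m$. Its ghost heat trace is known exactly:
\[
T_{\rm ghost}(t)=\frac{m}{2\sinh(t/\theta_1)\sinh(t/\theta_2)}+m^2 .
\]
Here $\kappa_1=m\theta_2/\theta_1$ and $\kappa_2=m\theta_1/\theta_2$, so (\ref{nu}) gives $\nu=m^2$. Expanding the exact trace reproduces all three terms of (\ref{Tresult}).

\bigskip\noindent{\it ii) The Single Instanton}\medskip

\noindent Let $\theta_1=\theta_2$, and let $c_\alpha$ be the two annihilation operators formed from $P$, with number operator $N$. The instanton of \cite{ns,nekrasov} lives on the states with $N\ge1$, and is obtained by the replacement
\[
c_\alpha\to\sqrt{\frac{N(N+3)}{(N+1)(N+2)}}\;c_\alpha .
\]
The eigenvalues of $X^2$ are $(2/\theta_1)(j-2/j)$, with multiplicity $j=N+1\ge2$. With $\epsilon=2t/\theta_1$,
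\[
\Tr e^{-tX^2}-\Tr e^{-tP^2}=\sum_{j\ge2}j\,e^{-\epsilon(j-2/j)}-\sum_{j\ge1}j\,e^{-\epsilon j}\ \longrightarrow\ -1+2=1 .
\]
By (\ref{np2}) this limit is that of $\langle w\rangle_t$, and (\ref{wshell}) indeed gives $w\to1$. The $-1$ comes from the missing state and the $+2$ from the $|x|^{-3}$ tail of the potential. The nonplanar two-point function alone sees only the tail, and would give $4$ in place of $\nu=1$.

\bigskip
We finally turn to renormalization. With a proper time cutoff $\Lambda$, the ultraviolet part of the one-loop action is
\[
\Gamma_1=\frac12\int_{1/\Lambda^2}^{t_0}\frac{dt}t\,\cA(t),
\]
where $t_0$ is fixed. The planar logarithm is cancelled by the running of the bare coupling according to (\ref{old}). On a classical solution there remains
\begin{equation}
S+\Gamma_1=-\frac{2N_f-1}{4}\,k\,\theta_1\theta_2\,\Lambda^4+(4N_f-2)\,\nu\,\ln\Lambda+o(\ln\Lambda).
\end{equation}
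The first term is linear in $k$ and can be absorbed in the coefficient of the topological term (\ref{charge}). The second cannot be absorbed in that coefficient or in $g$, because on anti-self-dual fields both counterterms are linear in $k$, while $\nu=k^2$. The ratio of a two-instanton weight to the square of the one-instanton weight is insensitive to both counterterms, and its ultraviolet factor is $\Lambda^{4-8N_f+o(1)}$.

More general $\star$-local counterterms do not help. The integral of a $\star$-polynomial in $F$ and its covariant derivatives is linear in $m$ on the solutions of example i), whereas the divergence is quadratic in $m$.

\section{Conclusion}

We have calculated the complete one-loop conformal anomaly (\ref{main}) of noncommutative QED with adjoint matter, for square-integrable backgrounds of any topological charge. Its planar part confirms the $\beta$-function of \cite{sm}, and with it perturbative asymptotic freedom for $N_f<3$. Its nonplanar part vanishes precisely under the condition (\ref{crit}). Every admissible solution with $F\ne0$ violates that condition, and the additional anomaly is then given by (\ref{nu}) and (\ref{shell}). For instantons it is $(4N_f-2)k^2$.

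The factor $4N_f-2$ is the number of fermionic minus bosonic adjoint degrees of freedom, as it is for the infrared pole of \cite{mst}. It vanishes for one Majorana fermion, $N_f=1/2$, which is the supersymmetric theory. The link with that pole is the identity $\int_0^\infty dt\,t^{-1}\varrho_t(y)=1/(\pi^2|y|^4)$, which turns $\cN$ into the Wilson line interaction of \cite{vr,al}. Equation (\ref{wshell}) shows that the field equations prevent this Wilson line from vanishing at small momentum.

Our results hold at one loop, in Euclidean signature and for invertible $\theta$, with the infinite volume limit taken before the cutoff is removed. Admissibility was proved for the ADHM instantons and is evident for the localized solitons. We have not shown that every solution of finite action is admissible.

\begin{thebibliography}{99}
\bibitem{mrs} S. Minwalla, M. Van Raamsdonk and N. Seiberg, {\it Noncommutative perturbative dynamics}, hep-th/9912072.
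\bibitem{hayakawa} M. Hayakawa, {\it Perturbative analysis on infrared and ultraviolet aspects of noncommutative QED on $\R^4$}, hep-th/9912167.
\bibitem{mst} A. Matusis, L. Susskind and N. Toumbas, {\it The IR/UV connection in the noncommutative gauge theories}, hep-th/0002075.
\bibitem{sm} N. Sadooghi and M. Mohammadi, {\it On the $\beta$-function and conformal anomaly of noncommutative QED with adjoint matter fields}, hep-th/0206137.
\bibitem{fujikawa} K. Fujikawa, {\it Comment on chiral and conformal anomalies}, Phys. Rev. Lett. {\bf 44} (1980) 1733.
\bibitem{nakajima} T. Nakajima, {\it Conformal anomalies in noncommutative gauge theories}, hep-th/0108158.
\bibitem{vass} D. V. Vassilevich, {\it Heat kernel, effective action and anomalies in noncommutative theories}, hep-th/0507123.
\bibitem{strel} A. Strelchenko, {\it Heat kernel of non-minimal gauge field kinetic operators on Moyal plane}, hep-th/0608134.
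\bibitem{ggr} V. Gayral, J. M. Gracia-Bond\'ia and F. Ruiz Ruiz, {\it Trouble with space-like noncommutative field theory}, hep-th/0412235.
\bibitem{vr} M. Van Raamsdonk, {\it The meaning of infrared singularities in noncommutative gauge theories}, hep-th/0110093.
\bibitem{al} A. Armoni and E. Lopez, {\it UV/IR mixing via closed strings and tachyonic instabilities}, hep-th/0110113.
\bibitem{bichl} A. A. Bichl, {\it A note on UV/IR mixing and non-commutative instanton calculus}, hep-th/0312230.
\bibitem{ns} N. Nekrasov and A. Schwarz, {\it Instantons on noncommutative $\R^4$, and (2,0) superconformal six dimensional theory}, hep-th/9802068.
\bibitem{furuuchi} K. Furuuchi, {\it Instantons on noncommutative $\R^4$ and projection operators}, hep-th/9912047; {\it Topological charge of $U(1)$ instantons}, hep-th/0010006.
\bibitem{agms} M. Aganagic, R. Gopakumar, S. Minwalla and A. Strominger, {\it Unstable solitons in noncommutative gauge theory}, hep-th/0009142.
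\bibitem{ckt} C.-S. Chu, V. V. Khoze and G. Travaglini, {\it Notes on noncommutative instantons}, hep-th/0108007.
\bibitem{shubin} M. A. Shubin, {\it Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer (2001), Chap. IV.
\bibitem{iikk} N. Ishibashi, S. Iso, H. Kawai and Y. Kitazawa, {\it Wilson loops in noncommutative Yang--Mills}, hep-th/9910004.
\bibitem{gi} V. Gayral and B. Iochum, {\it The spectral action for Moyal planes}, hep-th/0402147.
\bibitem{manual} D. V. Vassilevich, {\it Heat kernel expansion: user's manual}, hep-th/0306138.
\bibitem{nekrasov} N. Nekrasov, {\it Trieste lectures on solitons in noncommutative gauge theories}, hep-th/0011095.
\end{thebibliography}

\end{document}
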